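\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{mainthm}[thm]{Main Theorem}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\KWP}{\mathrm{KWP}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Con}{\operatorname{Con}}
\newcommand{\kw}{\operatorname{kw}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\cat}{{}^\frown}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title{Automorphism Groups of Countable Models of ZF}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a countable model of $\ZF$ with a nontrivial automorphism fixing
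its ordinals has continuum many, and that this happens exactly when it has a set
of nonstandard Kinna--Wagner rank. It follows that the countable groups arising
as automorphism groups of countable models of $\ZF$ are precisely the
right-orderable ones, so that Enayat's realization question has a negative
answer for countable models. As an application, we find a consistent extension
of $\ZF$ with no rigid countable model.
\end{abstract}

\section{Introduction}

The study of automorphisms of models of arithmetic and set theory goes back to
Ehrenfeucht and Mostowski (see \cite{EM}, \cite{Gaifman}, \cite{Cohen},
\cite{Schmerl}, \cite{Enayat05}). An automorphism of a model of $\ZFC$ is
determined by what it does to the ordinals, and so the automorphism group of
such a model is right-orderable. Enayat \cite[Theorem A]{Enayat26} has recently
shown that every right-orderable group arises in this way, in parallel with a
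theorem of Schmerl \cite{Schmerl} for arithmetic. Without the axiom of choice
the restriction disappears, since Cohen \cite{Cohen} built a model of $\ZF$ with
an automorphism of order two. Enayat accordingly asks whether \emph{every} group
is the automorphism group of a model of $\ZF$ \cite[Question 1]{Enayat26}.

Here we answer this question for countable models. Every countable group is the
automorphism group of some countable structure, and by the L\"owenheim--Skolem
theorem Cohen's automorphism can be found in a countable model, so one might
expect all countable groups to occur. We shall prove instead that dropping the
axiom of choice yields no new countable groups at all. For example, no countable
model of $\ZF$ has exactly two automorphisms. We do not decide Enayat's question
for models of unrestricted cardinality. What our theorem says about it is that a
model realizing a countable group which is not right-orderable must be
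uncountable.

We begin with some terminology. The theory $\ZF$ includes Foundation, and its
models need not be well founded. An ordinal of a model $M$ is \emph{standard} if
its predecessors are well ordered when viewed from outside $M$. The standard
ordinals form an initial segment closed under successor, sum and product, and
there is no least nonstandard ordinal. Thus, if $M$ has nonstandard ordinals,
then a property definable in $M$ with parameters that holds of all standard
ordinals also holds of a nonstandard one (\emph{overspill}), and one that holds
of all nonstandard ordinals also holds of a standard one (\emph{underspill}). A
model is \emph{$\omega$-standard} if its $\omega$ is standard; otherwise its
standard ordinals are just the standard natural numbers. We give $\Aut(M)$ the
topology of pointwise convergence, in which it is a Polish group when $M$ is
countable. A group is \emph{right-orderable} if it has a linear order invariant
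under right multiplication. It is equivalent to ask for an order invariant under
left multiplication, or for a faithful order preserving action on some linear
order \cite{Conrad}. Such a group is torsion-free.

\begin{definition}
The first three notions are defined in $\ZF$.
\begin{enumerate}
\item The \emph{depth} $d(x)$ of a set $x$ is $0$ if $x$ is an ordinal, and
  is $\sup\{d(y)+1\mid y\in x\}$ otherwise.
\item The \emph{Kinna--Wagner rank} $\kw(X)$ of a set $X$ is the least $\alpha$
  such that there is an injection of $X$ into the class of sets of depth at
  most $\alpha$.
\item $\KWP_n$ is the assertion that $\kw(X)\le n$ for every $X$.
\item A model $M\models\ZF$ is \emph{KW-standard} if the Kinna--Wagner rank of
  each of its sets is a standard ordinal.
\item $K(M)$ is the group of those automorphisms of $M$ that fix every ordinal
  of $M$.
\end{enumerate}
\end{definition}

For finite $n$, the sets of depth at most $n$ make up the iterated power class
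$\mathcal P^n(\Ord)$. So $\KWP_0$ is the axiom of choice and $\KWP_1$ is the
selection principle of Kinna and Wagner. The higher principles are due to Monro
\cite{Monro}, who showed that if $\ZF$ is consistent, then it proves none of
them; see also \cite{Karagila}. Note that an ordered pair $\langle x,y\rangle$
has depth at most $\max(d(x),d(y))+2$.

The following facts are elementary. The third is the coding argument of
Vop\v enka and Balcar \cite{VB}, as extended by Monro.

\begin{thm}\label{thm:elementary}
Let $M$ be any model of $\ZF$.
\begin{enumerate}
\item $K(M)$ is a closed normal subgroup of $\Aut(M)$, and the quotient is
  right-orderable.
\item Every $j\in K(M)$ fixes every set of standard depth.
\item If $M$ is KW-standard, then $K(M)$ is trivial.
\end{enumerate}
\end{thm}

\begin{proof}
The group $K(M)$ is the kernel of the action of $\Aut(M)$ on the linear order
$\Ord^M$, which gives 1. Statement 2 is proved by external induction on the
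depth. Ordinals are fixed by assumption. The members of any other set $x$ have
smaller depth than $x$, and if they are all fixed, then $j(x)$ and $x$ have the
same members.

For 3, let $j\in K(M)$ and let $\rho$ be an ordinal of $M$. In $M$, take an
injection $f$ of $V_\rho$ into the sets of depth at most $\alpha$, where
$\alpha$ is standard. Let $A$ be its range and let
$R=\{\langle f(x),f(y)\rangle\mid x\in y\in V_\rho\}$. These sets have depth at
most $\alpha+3$, so $j$ fixes $A$, $R$ and every member of $A$. Since $f^{-1}$
is the transitive collapse of $\langle A,R\rangle$, it is fixed by $j$ too.
Hence $j$ fixes $f^{-1}(f(x))=x$ for every $x\in V_\rho$.
\end{proof}

Our main result says that for countable models the converse of 3 holds, and that
$K(M)$ is large as soon as it is nontrivial.

\begin{mainthm}\label{thm:main}
Let $M$ be a countable model of $\ZF$.
\begin{enumerate}
\item If $M$ is KW-standard, then $K(M)$ is trivial and $\Aut(M)$ is
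  right-orderable.
\item If $M$ is not KW-standard, then $K(M)$ has cardinality $2^{\aleph_0}$, is
  not locally compact, and has a chain of closed normal subgroups of order type
  $\mathbb Q$.
\end{enumerate}
Consequently, if $\ZF$ is consistent, a group of size less than $2^{\aleph_0}$
is the automorphism group of a countable model of $\ZF$ if and only if it is
countable and right-orderable.
\end{mainthm}

Section \ref{sec:realize} realizes the right-orderable groups, and Section
\ref{sec:main} contains the proof of the Main Theorem. In Section
\ref{sec:context} we consider larger groups and larger models, and in Section
\ref{sec:theories} we apply the theorem to extensions of $\ZF$.

\section{Countable right-orderable groups do occur}\label{sec:realize}

Let us first see that the groups allowed by the Main Theorem are all realized.
Apart from the size of the model, this is Enayat's theorem, and the method of
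adjoining generators along a linear order is that of Gaifman \cite{Gaifman} and
Schmerl \cite{Schmerl}. We give a proof because we need the model to be
countable.

\begin{thm}\label{thm:realize}
If $\ZF$ is consistent, then every countable right-orderable group is the
automorphism group of a countable model of $\ZFC$.
\end{thm}

We use three standard theorems of $\ZFC$ about ultrafilters on $\omega$ (see
\cite{CN}). Here $f_*V=\{X\mid f^{-1}[X]\in V\}$.
\begin{enumerate}
\item[(F1)] A selective ultrafilter $W$ is a P-point, and so is not in the
  closure of any countable set of other nonprincipal ultrafilters. Thus, if $D$
  is an ultrafilter on a countable set, $W=\lim_D Z_x$, and $Z_x$ is
  nonprincipal for $D$-almost all $x$, then $Z_x=W$ for $D$-almost all $x$.
\item[(F2)] If $V$ is selective and $f_*V$ is nonprincipal, then $f_*V$ is
  isomorphic to $V$. If $f_*V=V$, then $f$ is the identity on a set in $V$.
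\item[(F3)] Under the continuum hypothesis there are infinitely many pairwise
  non-isomorphic selective ultrafilters.
\end{enumerate}

Suppose that $N\models\ZFC$, that $I$ is a linear order, and that for each
$i\in I$ we are given $V_i\in N$ which in $N$ is an ultrafilter on $\omega$.
Neither $I$ nor the map $i\mapsto V_i$ need belong to $N$. The \emph{iterated
ultrapower} $N[V_i\mid i\in I]$ is the direct limit of the ultrapowers of $N$ by
the Fubini products $V_{i_1}\otimes\cdots\otimes V_{i_n}$, for
$i_1<\cdots<i_n$ in $I$. It is an elementary extension of $N$, countable if $N$
and $I$ are. It has \emph{generators} $e_i$, which are natural numbers of the
extension, such that every element has the form $f(e_{i_1},\ldots,e_{i_n})$ with
$f\in N$, and such that for $X\in N$,
\[ \langle e_{i_1},\ldots,e_{i_n}\rangle\in X \iff
   N\models X\cap\omega^n\in V_{i_1}\otimes\cdots\otimes V_{i_n}. \]
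If $j\in\Aut(N)$ and $\pi\in\Aut(I)$ satisfy $j(V_i)=V_{\pi(i)}$ for all $i$,
then $j$ extends uniquely to an automorphism taking each $e_i$ to $e_{\pi(i)}$.

For a natural number $z$ of the extension, let $\tp(z/N)$ be the collection of
$X\in\mathcal P(\omega)^N$ with $z\in X$. If $z=f(e_{i_1},\ldots,e_{i_n})$,
where $f:\omega^n\to\omega$, this is the ultrafilter
$f_*(V_{i_1}\otimes\cdots\otimes V_{i_n})$ of $N$, and we identify it with that
element of $N$.

\begin{lem}\label{lem:generators}
Suppose that in $N$ the set $\cU$ consists of pairwise non-isomorphic selective
ultrafilters, and that every $V_i$ is in $\cU$. If $\tp(z/N)=W\in\cU$, then
$z=e_i$ for some $i$ with $V_i=W$.
\end{lem}

\begin{proof}
Write $z=f(e_{i_1},\ldots,e_{i_n})$ with $f:\omega^n\to\omega$ and $n$ as small
as possible. Since $W$ is nonprincipal, $n\ge1$. Work in $N$. Let $D$ be the
product of the first $n-1$ ultrafilters, let $V=V_{i_n}$, and for
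$x\in\omega^{n-1}$ let $Z_x=f(x,\cdot)_*V$, so that $W=\lim_D Z_x$. If almost
all $Z_x$ were principal, then $f$ would agree almost everywhere with a function
of $x$ alone, contrary to the choice of $n$. So by (F1) we have $Z_x=W$ for
almost all $x$. By (F2) it follows that $V=W$ and that for almost all $x$ the
function $f(x,\cdot)$ is the identity on a set in $V$. Hence $z=e_{i_n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:realize}]
Let $G$ be a countable group with a left-invariant linear order, and fix an
injection $g\mapsto\#g$ of $G$ into the standard natural numbers. Let $N_0$ be a
model of $\ZFC+V{=}L$ all of whose elements are definable. By (F3), it contains
an ultrafilter $U$ and a sequence $\langle W_u\mid u\in\omega\rangle$, all
selective and pairwise non-isomorphic. Let $\cU$ be the set of these
ultrafilters, and fix in $N_0$ an injection $p:\omega^3\to\omega$.

Let $N_1=N_0[U\mid g\in G]$, with generators $a_g$. These are distinct, since
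$U\otimes U$ avoids the diagonal. For $g,h\in G$, define in $N_1$
\[ u(g,h)=p\bigl(a_g,a_h,\#(g^{-1}h)\bigr)
   \qquad\text{and}\qquad V_{g,h}=W_{u(g,h)}. \]
Order $G^2$ lexicographically and let $M=N_1[V_{g,h}\mid(g,h)\in G^2]$, with
generators $b_{g,h}$. This is a countable model of $\ZFC$. Each $k\in G$ induces
an automorphism of $N_1$ with $a_g\mapsto a_{kg}$. It takes $V_{g,h}$ to
$V_{kg,kh}$, and so extends to $M$ with $b_{g,h}\mapsto b_{kg,kh}$. In this way
$G$ embeds in $\Aut(M)$.

We claim that the $a_g$ are the only natural numbers $z$ of $M$ with
$\tp(z/N_0)=U$. Given such a $z$, let $Z=\tp(z/N_1)$, and write
$Z=F(a_{g_1},\ldots,a_{g_n})$, where $F\in N_0$ takes ultrafilters as values.
Then $U$ is the limit of $F$ along the $n$-fold product of $U$. If $Z$ is
nonprincipal, then by (F1) the function $F$ is almost everywhere equal to $U$,
and so $Z=U$ in $N_1$. Lemma \ref{lem:generators}, applied over $N_1$, then
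makes $U$ equal to some $V_{g,h}$, which is false. So $Z$ is principal and
$z\in N_1$. Now the same lemma, applied over $N_0$, shows that $z$ is some
$a_g$.

Let $j\in\Aut(M)$. It fixes $N_0$ pointwise, so by the claim there is a
permutation $\pi$ of $G$ with $j(a_g)=a_{\pi(g)}$. In particular, $j$ maps $N_1$
onto itself. Therefore $\tp(j(b_{g,h})/N_1)=j(V_{g,h})=W_v$, where
$v=p(a_{\pi(g)},a_{\pi(h)},\#(g^{-1}h))$. By Lemma \ref{lem:generators} we have
$j(b_{g,h})=b_{g',h'}$ for some $g',h'$ with $u(g',h')=v$. This means that
$g'=\pi(g)$, $h'=\pi(h)$ and $\pi(g)^{-1}\pi(h)=g^{-1}h$. So $\pi$ is left
multiplication by $k=\pi(1)$, and $j$ agrees on all the generators with the
automorphism induced by $k$. Thus $\Aut(M)\cong G$.
\end{proof}

\section{Constructing automorphisms that fix the ordinals}\label{sec:main}

We now prove the Main Theorem. For a finite sequence $c$ of elements of $M$, let
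$K(M)_c$ be the subgroup of $K(M)$ fixing each entry of $c$.

\begin{obs}\label{obs:suffices}
To prove the Main Theorem, it is enough to show that if $M$ is countable and not
KW-standard, then
\begin{enumerate}
\item every $K(M)_c$ is nontrivial,
\item every $K(M)_c$ has an infinite orbit, and
\item $K(M)$ has a chain of closed normal subgroups of order type $\mathbb Q$.
\end{enumerate}
\end{obs}

\begin{proof}
The KW-standard case is Theorem \ref{thm:elementary}. The groups $K(M)_c$ are
clopen and form a neighborhood base at the identity of the Polish group $K(M)$.
By 1, this group has no isolated points, and so has size $2^{\aleph_0}$. By 2,
no $K(M)_c$ is compact, and so $K(M)$ is not locally compact. Together with 3,
this gives the second case. Finally, a Polish group of size less than
$2^{\aleph_0}$ is countable, and if $\Aut(M)$ has such a size, then $M$ must fall
under the first case. The converse is Theorem \ref{thm:realize}.
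\end{proof}

Our tool is the Scott analysis (see \cite[Chapter VII]{Barwise}), carried out
inside $M$ for the whole universe, with the ranks of sets as part of the atomic
data. As in the theory of admissible sets, equivalence at a nonstandard level
will yield an actual automorphism. The point particular to our setting is that
the invariants of level $\alpha$ have depth bounded in terms of $\alpha$ alone,
which ties the length of the analysis to the Kinna--Wagner rank.

We work for the moment in $\ZF$. For a finite sequence
$s=\langle s_0,\ldots,s_{n-1}\rangle$ of sets, let $\delta(s)$ be an ordinal
coding, in some fixed definable way, the length $n$, the ranks of the $s_i$, and
the sets $\{\langle i,k\rangle\mid s_i\in s_k\}$ and
$\{\langle i,k\rangle\mid s_i=s_k\}$.

\begin{definition}
For finite sequences $s$ with entries in $V_\theta$, define by recursion on
$\alpha$
\[ \tau^\theta_\alpha(s)=\Bigl\langle\,\delta(s),\
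   \bigl\{\langle\beta,\tau^\theta_\beta(s\cat x)\rangle \bigm|
   \beta<\alpha,\ x\in V_\theta\bigr\}\Bigr\rangle . \]
Write $s\equiv^\theta_\alpha t$ if $\tau^\theta_\alpha(s)=\tau^\theta_\alpha(t)$,
and $s\equiv_\alpha t$ if this holds for every $\theta$ such that $V_\theta$
contains the entries of $s$ and $t$. For a finite sequence $c$, write
$x\sim^c_\alpha y$ if $c\cat x\equiv_\alpha c\cat y$. We omit $c$ when it is
empty.
\end{definition}

Thus $s\equiv^\theta_\alpha t$ holds just in case $\delta(s)=\delta(t)$ and, for
every $\beta<\alpha$ and $x\in V_\theta$, there is $y\in V_\theta$ with
$s\cat x\equiv^\theta_\beta t\cat y$, and likewise with $s$ and $t$ exchanged.
Any such $y$ has the same rank as $x$. It follows by induction on $\alpha$ that
if $\theta\le\eta$ and $s,t$ have entries in $V_\theta$, then
$s\equiv^\eta_\alpha t$ implies $s\equiv^\theta_\alpha t$. So $\equiv_\alpha$ is
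an equivalence relation. It is defined by a single formula with $\alpha$ as a
parameter, and it becomes finer as $\alpha$ grows.

\begin{lem}[$\ZF$]\label{lem:scott}\
\begin{enumerate}
\item For all $\rho$ and $\alpha$ there is $\theta\ge\rho$ such that
  $\equiv_\alpha$ and $\equiv^\theta_\alpha$ agree on sequences with entries in
  $V_\rho$.
\item If $s\equiv_\alpha t$ and $\beta<\alpha$, then for every $x$ there is $y$
  with $s\cat x\equiv_\beta t\cat y$.
\item If $s\equiv_\alpha t$ and $\pi$ is a finite sequence of indices of $s$,
  then $s\circ\pi\equiv_\alpha t\circ\pi$.
\item The set $\tau^\theta_\alpha(s)$ has depth at most $5\cdot\alpha+2$.
\end{enumerate}
\end{lem}

\begin{proof}
For 1, assign to each pair of such sequences with $s\not\equiv_\alpha t$ the
least $\theta\ge\rho$ with $s\not\equiv^\theta_\alpha t$, and take an upper bound
of these ordinals and $\rho$.

For 2, choose $\rho$ such that $V_\rho$ contains $x$ and the entries of $s$ and
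$t$, and choose $\theta$ as in 1 for $\rho$ and $\beta$. Since
$s\equiv^\theta_\alpha t$, there is $y$ with $s\cat x\equiv^\theta_\beta t\cat y$.
It has the rank of $x$, so it lies in $V_\rho$, and therefore
$s\cat x\equiv_\beta t\cat y$.

It is enough to prove 3 for each $\equiv^\theta_\alpha$, which we do by induction
on $\alpha$. Clearly $\delta(s\circ\pi)=\delta(t\circ\pi)$. Given $\beta<\alpha$
and $x\in V_\theta$, choose $y$ with $s\cat x\equiv^\theta_\beta t\cat y$, and
apply the induction hypothesis to $\pi$ extended by the index of $x$. The other
direction is symmetric.

For 4, the pair $\langle\beta,\tau^\theta_\beta(s\cat x)\rangle$ inductively has
depth at most $5\cdot\beta+4$. The set of these pairs therefore has depth at most
$\sup_{\beta<\alpha}5\cdot(\beta+1)\le5\cdot\alpha$, and pairing it with the
ordinal $\delta(s)$ adds at most $2$.
\end{proof}

The next lemma shows that the analysis cannot pause before it reaches the
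Kinna--Wagner rank, whatever parameters are named.

\begin{lem}[$\ZF$]\label{lem:nogaps}
If $5\cdot\alpha+2<\kw(V_\rho)$, then for every finite sequence $c$ there are
$x,y\in V_\rho$ with $x\sim^c_\alpha y$ and $x\not\sim^c_{\alpha+1}y$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:scott}.1 there is $\theta$ such that, for $x,y\in V_\rho$, we
have $x\sim^c_\alpha y$ if and only if
$\tau^\theta_\alpha(c\cat x)=\tau^\theta_\alpha(c\cat y)$. By Lemma
\ref{lem:scott}.4 and the hypothesis, the map
$x\mapsto\tau^\theta_\alpha(c\cat x)$ is not injective on $V_\rho$. So there are
distinct $x\sim^c_\alpha y$ in $V_\rho$. Choose them with their common rank as
small as possible. By Extensionality and symmetry, we may assume that there is
$u\in x\setminus y$. If $x\sim^c_{\alpha+1}y$, then by Lemma \ref{lem:scott}.2
there is $v$ with $c\cat x\cat u\equiv_\alpha c\cat y\cat v$. Then $v\in y$, so
$v\ne u$, while $u\sim^c_\alpha v$ by Lemma \ref{lem:scott}.3. This contradicts
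the minimality of the rank.
\end{proof}

We return to a model $M$, and interpret these relations there. From now on,
sequences called $c$, $s$ or $t$ have standard finite length. For an ordinal
$\mu$ of $M$, let
\[ K^\mu(M)=\{\,j\in K(M)\mid x\sim_\mu j(x)\text{ for all }x\in M\,\}. \]
This is a closed subgroup of $K(M)$, and it shrinks as $\mu$ grows. It is normal
in $K(M)$, because the elements of $K(M)$ fix $\mu$ and hence preserve the
relation $\sim_\mu$.

\begin{lem}\label{lem:orbits}
Let $M$ be a countable model of $\ZF$.
\begin{enumerate}
\item If $j\in K(M)$ and $\alpha$ is standard, then $s\equiv_\alpha j(s)$ for
  every $s$.
\item If $s\equiv_{\mu+\gamma}t$, where $\gamma$ is nonstandard, then there is
  $j\in K^\mu(M)$ with $j(s)=t$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $j$ fixes $\theta$ and $\alpha$, it takes $\tau^\theta_\alpha(s)$ to
$\tau^\theta_\alpha(j(s))$. But $\tau^\theta_\alpha(s)$ has standard depth by
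Lemma \ref{lem:scott}.4, and so is fixed by Theorem \ref{thm:elementary}.2. This
proves 1.

For 2, choose nonstandard ordinals $\gamma=\gamma_0>\gamma_1>\cdots$, which is
possible as there is no least one. Using Lemma \ref{lem:scott}.2 alternately in
the two directions, build sequences $s=s^0\subseteq s^1\subseteq\cdots$ and
$t=t^0\subseteq t^1\subseteq\cdots$ with $s^n\equiv_{\mu+\gamma_n}t^n$. Since $M$
is countable, we can arrange that each of its elements occurs in some $s^n$ and
in some $t^n$. Let $j$ take each entry of $s^n$ to the corresponding entry of
$t^n$. As $\delta(s^n)=\delta(t^n)$, the map $j$ is well defined, is an
automorphism of $M$, and preserves the rank of every set. An ordinal is its own
rank, so $j\in K(M)$. Lastly, $x\sim_\mu j(x)$ for every $x$, by Lemma
\ref{lem:scott}.3 applied to a sequence $s^n$ in which $x$ occurs.
\end{proof}

For the rest of this section, let $M$ be countable and not KW-standard. Fix
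$\rho$ such that $\kw(V_\rho)$ is nonstandard. Every standard $\alpha$ satisfies
$5\cdot\alpha+2<\kw(V_\rho)$, so by overspill we may also fix a nonstandard
$\sigma$ with
\[ 5\cdot\sigma+2<\kw(V_\rho). \]

\begin{thm}\label{thm:nontrivial}
For every $c$, some element of $K(M)_c$ moves a member of $V_\rho$.
\end{thm}

\begin{proof}
Lemma \ref{lem:nogaps} gives distinct $x,y\in V_\rho$ with
$c\cat x\equiv_\sigma c\cat y$. Apply Lemma \ref{lem:orbits}.2 with $\mu=0$ and
$\gamma=\sigma$.
\end{proof}

The first requirement of Observation \ref{obs:suffices} is now met. The second
takes a further idea.

\begin{thm}\label{thm:infiniteorbit}
For every $c$, the group $K(M)_c$ has an infinite orbit.
\end{thm}

An automorphism in $K(M)$ can move a set only by moving one of its members, and
it escapes Foundation because the class of moved sets is not definable in $M$. On
a set that is finite in $M$, however, its action is definable. We shall trap the
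descent inside such a set by means of the following lemma.

\begin{lem}[$\ZF$]\label{lem:finite}
Let $E$ be an equivalence relation on $V_\rho$ with finite classes, such that
equivalent sets have the same rank. Then every $x\in V_\rho$ belongs to a finite
set $F\subseteq V_\rho$ such that
\begin{enumerate}
\item $F$ is a union of $E$-classes, and
\item if $y,z\in F$ are distinct and equivalent, then $F$ contains a member of
  $y\mathbin{\triangle}z$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a finite set \emph{good} if it has these two properties. A finite union of
good sets is good, since by 1 any two equivalent members of the union lie in the
same piece. We argue by induction on the rank of $x$. Let $C$ be the class of
$x$. For each pair of distinct $y,z\in C$, choose $u\in y\mathbin{\triangle}z$.
This set has smaller rank than $x$, so we may choose a good set containing it.
Only finitely many choices are involved. The union of $C$ with the chosen good
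sets is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:infiniteorbit}]
Suppose that all orbits of $K(M)_c$ are finite. If $\nu$ is nonstandard, then by
Lemma \ref{lem:orbits}.2 each $\sim^c_\nu$-class is contained in an orbit. So $M$
satisfies that all $\sim^c_\nu$-classes in $V_\rho$ are finite. By underspill,
there is a standard $\alpha$ such that $M$ satisfies that all
$\sim^c_\alpha$-classes in $V_\rho$ are finite.

By Theorem \ref{thm:nontrivial}, some $j\in K(M)_c$ moves some $x\in V_\rho$.
Apply Lemma \ref{lem:finite} in $M$ to $\sim^c_\alpha$ and $x$, obtaining $F$,
and let $e\in M$ be a bijection from a natural number $n$ of $M$ onto $F$.
Because $j$ fixes $n$ and all its members, $j(e)$ is a function on $n$ with
$j(e)(i)=j(e(i))$. Hence the members of $F$ moved by $j$ form a set of $M$,
namely
\[ Y=\{\,e(i)\mid i<n\text{ and }j(e)(i)\ne e(i)\,\}. \]
It contains $x$, so it has a member $y$ of least rank. Since $\alpha$ is standard
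and $j$ fixes $c$, Lemma \ref{lem:orbits}.1 gives $y\sim^c_\alpha j(y)$. Thus
$j(y)\in F$, and $F$ contains some $u\in y\mathbin{\triangle}j(y)$. The rank of
$u$ is less than that of $y$, so $j(u)=u$. But then $u\in y$ if and only if
$u\in j(y)$, a contradiction.
\end{proof}

It remains to meet the third requirement.

\begin{thm}\label{thm:chain}
The groups $K^\mu(M)$ include a chain of order type $\mathbb Q$.
\end{thm}

\begin{proof}
Write $\mu\ll\mu'$ if $\mu+\gamma\le\mu'$ for some nonstandard $\gamma$. This is
a strict partial order on the ordinals of $M$, and $0\ll\sigma$. It is also
dense. Indeed, given such a $\gamma$, overspill provides a nonstandard
$\varepsilon$ with $\varepsilon+\varepsilon\le\gamma$, and then
$\mu\ll\mu+\varepsilon\ll\mu'$. So there is a $\ll$-chain of type $\mathbb Q$
below $\sigma$.

It now suffices to show that $K^{\mu'}(M)\ne K^\mu(M)$ whenever
$\mu\ll\mu'\le\sigma$. Decreasing $\gamma$ if necessary, we have a nonstandard
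$\gamma$ with $\alpha=\mu+\gamma<\mu'$. By Lemma \ref{lem:nogaps} there are
$x\sim_\alpha y$ with $x\not\sim_{\alpha+1}y$, and by Lemma \ref{lem:orbits}.2
there is $j\in K^\mu(M)$ with $j(x)=y$. Since $\alpha+1\le\mu'$, this
automorphism is not in $K^{\mu'}(M)$.
\end{proof}

Theorems \ref{thm:nontrivial}, \ref{thm:infiniteorbit} and \ref{thm:chain} supply
everything asked for in Observation \ref{obs:suffices}, and the proof of Main
Theorem \ref{thm:main} is complete.

\section{Larger groups and larger models}\label{sec:context}

The Main Theorem also excludes many groups of size continuum.

\begin{cor}
Let $M$ be a countable model of $\ZF$.
\begin{enumerate}
\item If $\Aut(M)$ is locally compact, then it is countable, discrete and
  right-orderable.
\item If $\Aut(M)$ is simple, or topologically simple, then it is
  right-orderable.
\item $\Aut(M)$ is not isomorphic to $\Sym(\omega)$, even as an abstract group.
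\end{enumerate}
\end{cor}

\begin{proof}
In case 1 the closed subgroup $K(M)$ is locally compact, and hence trivial. The
stabilizer in $\Aut(M)$ of some finite sequence is compact, so it acts on the
linear order $\Ord^M$ with finite orbits. It therefore fixes every ordinal and is
trivial, and so $\Aut(M)$ is discrete.

In case 2 the closed normal subgroup $K(M)$ is trivial or is the whole group. A
nontrivial $K(M)$ has proper nontrivial closed normal subgroups, so it must be
trivial.

For 3, recall the theorem of Schreier and Ulam that $\Sym(\omega)$ has just four
normal subgroups, of which the proper ones are countable. Since it is not
right-orderable, $K(M)$ would have size continuum and so would be the whole
group. But $K(M)$ would also have infinitely many normal subgroups.
\end{proof}

For uncountable models, the Main Theorem describes what forcing can do to the
automorphism group.

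\begin{cor}
A model $M\models\ZF$ of any cardinality has a nontrivial automorphism fixing its
ordinals in some forcing extension of the universe if and only if it is not
KW-standard. In particular, if $\Aut(M)$ is not right-orderable, then some
forcing adds new automorphisms of $M$.
\end{cor}

\begin{proof}
Well-foundedness is absolute, and hence so is being KW-standard. One direction is
therefore Theorem \ref{thm:elementary}.3. If $M$ is not KW-standard, collapse
$2^{|M|}$ to $\omega$. In the extension, $M$ and its old automorphism group are
countable, while $K(M)$ has size continuum. The last assertion follows, since a
KW-standard model has a right-orderable automorphism group.
\end{proof}

These restrictions fall short of a classification of the groups of size continuum
that occur.

\begin{question}
Which Polish groups are of the form $K(M)$ for a countable model $M$ of $\ZF$?
\end{question}

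\section{An application to rigid models of extensions of ZF}
\label{sec:theories}

We finish by passing from models to theories. Paris \cite{Paris} proved that
every consistent extension of $\ZF$ in the language of set theory has a countable
model in which all ordinals are definable; see \cite{Enayat05} for a study of
these models. Every automorphism of such a model $M$ lies in $K(M)$.
Consequently, every consistent extension of $\ZFC$ has a rigid countable model.
We first determine how much choice is needed to make $K(M)$ trivial throughout a
theory.

\begin{thm}\label{thm:theories}
For an extension $T$ of $\ZF$ in the language of set theory, the following are
equivalent.
\begin{enumerate}
\item $T$ proves $\KWP_n$ for some $n<\omega$.
\item $K(M)$ is trivial for every model $M$ of $T$.
\item $K(M)$ is trivial for every countable model $M$ of $T$.
\end{enumerate}
\end{thm}

\begin{proof}
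Statement 1 implies 2 by Theorem \ref{thm:elementary}.3, and 2 clearly implies 3.
If 1 fails, then by compactness $T$ has a countable model with a nonstandard
natural number $m$ and a set $X$ such that $\kw(X)>m$. This model is not
KW-standard, so 3 fails by the Main Theorem.
\end{proof}

In view of Monro's independence theorem, this also shows that the second case of
the Main Theorem does occur. For some theories it is the only case.

\begin{thm}\label{thm:rigid}
Let $T$ be a consistent complete extension of $\ZF$ with no $\omega$-standard
model. If $T$ proves some $\KWP_n$, then it has a rigid countable model.
Otherwise, every countable model of $T$ has $2^{\aleph_0}$ automorphisms.
\end{thm}

\begin{proof}
In the first case, the model given by Paris's theorem is rigid by Theorem
\ref{thm:theories}. In the second, let $M\models T$ be countable. The standard
ordinals of $M$ are the standard natural numbers $n$, and since $T$ is complete,
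for each of them $M$ has a set of Kinna--Wagner rank greater than $n$. By
overspill, $M$ is not KW-standard, and the Main Theorem applies.
\end{proof}

\begin{cor}
If $\ZF$ is consistent, then it has a consistent recursively axiomatized
extension all of whose countable models have $2^{\aleph_0}$ automorphisms.
\end{cor}

\begin{proof}
The theory $T_0=\ZF+\{\neg\KWP_n\mid n<\omega\}$ is consistent, by Monro's
theorem and compactness. By the second incompleteness theorem, so is
$T_0+\neg\Con(T_0)$. The latter theory has no $\omega$-standard model, and each
of its completions falls under the second case of Theorem \ref{thm:rigid}.
\end{proof}

\end{document}
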